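\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{conv}[prop]{Convention}
\newtheorem{rema}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\eps}{\varepsilon}

\title{Legendrian links of $\sigma$-finite length and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Legendrian links, smoothing, Hausdorff measure, $h$-principle}
\subjclass{57K33}

\begin{document}

\begin{abstract}
A continuous curve in a contact 3-manifold is Legendrian if its short chords are almost tangent to the contact structure. Prasolov proved that Legendrian chord-arc links have the same isotopy classes as smooth ones. We extend this to all Legendrian links of $\sigma$-finite length, in particular to all rectifiable ones. We also prove that arbitrary continuous Legendrian links are classified by their formal classes. The latter classification holds as soon as length is replaced by any weaker Hausdorff measure, so $\sigma$-finite length is the exact threshold.
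\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Non-smooth Legendrian curves appear whenever one glues smooth arcs together or passes to a limit, and there are several ways to define them. One can take images of smooth Legendrian curves under $C^0$-limits of contactomorphisms (see~\cite{DS}), or uniform limits of Legendrian lifts of plane curves (see~\cite{AI}). We work with a third notion, due to Dynnikov and Prasolov \cite[Definitions 3.2 and 7.1]{Pra}. A topologically embedded curve is {\it Legendrian} if its chords shrinking to a point become tangent to the contact plane at that point. An isotopy is {\it Legendrian} if this happens locally uniformly in time. No other regularity is included in these words; see Definition~\ref{def-leg}.

A link is called Lavrentiev, or chord-arc, if its arc-length parametrization is bi-Lipschitz. Prasolov \cite[Theorem 1.1]{Pra} proved that every isotopy class of Legendrian Lavrentiev links contains exactly one class of smooth Legendrian links. In~\cite{Pra2} he constructed standard neighborhoods of such links. He also showed that some hypothesis is needed: there is a continuous Legendrian unknot with zero Thurston--Bennequin number, whose plane projection has positive area \cite[Section 7.1]{Pra}. As far as we know, neither the range between these two extremes nor the uniqueness of smoothing for continuous links has been settled. We locate the transition and classify the links on both sides of it.

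A {\it gauge} is a non-decreasing function $h:[0;\infty)\to[0;\infty)$ that is continuous at zero and vanishes only there. We write $\Hm^h$ for the corresponding Hausdorff measure, and $\Hm^1$ if $h(r)=r$. A set has {\it $\sigma$-finite length} if it is a countable union of sets of finite $\Hm^1$-measure.

\begin{theo}\label{rigid}
Every Legendrian link $L$ of $\sigma$-finite length can be joined to a smooth Legendrian link by a Legendrian isotopy that consists of links of $\sigma$-finite length, and of rectifiable links if $L$ is rectifiable. Smooth Legendrian links joined by a Legendrian isotopy that consists of links of $\sigma$-finite length are also joined by a smooth Legendrian isotopy.
\end{theo}

The second assertion requires no bound that is uniform along the isotopy. Past $\sigma$-finite length only the formal Legendrian class survives; its definition is recalled in Section~\ref{sec-def}. For a gauge $\mu$ we call a parametrized link $\gamma$ {\it $\mu$-continuous} if $\dist(\gamma(s),\gamma(s'))\le C\mu(\dist(s,s'))$ for some constant $C$.

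\begin{theo}\label{flexible}
To every Legendrian link $L$ one can assign a formal class $[L]$, which is invariant under Legendrian isotopies and is the usual one if $L$ is smooth. Let $h$ and $\mu$ be any gauges with
\begin{equation}\label{gauges}
\liminf_{r\to0}h(r)/r=0,\qquad \lim_{r\to0}\mu(r)/r=\infty .
\end{equation}
\begin{enumerate}
\item Every formal class equals $[L]$ for some $\mu$-continuous Legendrian link $L$ with $\Hm^h(L)=0$.
\item If $[L_0]=[L_1]$, then there is a Legendrian isotopy $\{L_t\}_{t\in[0;1]}$ such that $\Hm^h(L_t\setminus(L_0\cup L_1))=0$ for all $t$. If $L_0$ and $L_1$ are smooth, the links $L_t$ can in addition be made $\mu$-continuous with a common constant.
\end{enumerate}
In particular, the Legendrian isotopy classes of continuous Legendrian links are in bijection with the formal classes.
\end{theo}

Together the two theorems cover all Hausdorff measures.

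\begin{coro}\label{dichotomy}
Let $h$ be a gauge and $\kappa=\liminf_{r\to0}h(r)/r$. Consider the Legendrian links of $\sigma$-finite $\Hm^h$-measure up to Legendrian isotopies consisting of such links. If $0<\kappa<\infty$, the equivalence classes are the smooth Legendrian isotopy classes. If $\kappa=0$, they are the formal classes. If $\kappa=\infty$, there are no such links.
\end{coro}

The knot type, the Thurston--Bennequin number $\mathrm{tb}$ and the rotation number $\mathrm{rot}$ of a continuous Legendrian knot $L$ in $\R^3$ are defined to be those of $[L]$.

\begin{coro}\label{R3}
Oriented continuous Legendrian knots in $(\R^3,\ker(dz-y\,dx))$ are classified by the knot type, $\mathrm{tb}$ and $\mathrm{rot}$. Every triple with odd $\mathrm{tb}+\mathrm{rot}$ occurs. Both assertions of Theorem~\ref{rigid} are false for the class of knots that have Hausdorff dimension $1$ and are H\"older continuous with every exponent less than $1$.
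\end{coro}

For example, Chekanov's knots~\cite{Che} are Legendrian isotopic through such knots, but not through rectifiable ones.

Here is the outline of the proofs. In Section~\ref{sec-tubes} we use Whitney's extension theorem to put a Legendrian link on a $C^1$-surface tangent to the contact structure along the link. This gives the regular neighborhoods of~\cite{Pra} together with a continuous primitive of the area form that vanishes on the projection of the link. Section~\ref{sec-rigid} contains the proof of Theorem~\ref{rigid}. When the length is $\sigma$-finite, this primitive obeys the Stokes formula. The uniqueness of smoothing then follows by the scheme of \cite[Section 6]{Pra}, from which we also borrow the idea of a core of a neighborhood. For the existence we do not use bi-Lipschitz extension theorems. We cut the link at one point, insert a straight segment, and shrink the rest by a contact version of the Alexander trick (for smooth disks compare~\cite{PN}).

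Theorem~\ref{flexible} is proved in Sections~\ref{sec-corr} and~\ref{sec-class} by an infinite sequence of corrugations, in the manner of Nash~\cite{Nash54} and Gromov~\cite{Gro}. The underlying phenomenon is Whitney's $C^1$-function that is not constant on an arc of critical points~\cite{Whi35}; see~\cite{Nor} for fractal arcs. Prasolov's unknot is an instance of it too. We study isotopy classes only, and make no claims about higher homotopy groups of the spaces of links.

\section{Legendrian and pseudo-Legendrian isotopies}\label{sec-def}
This section fixes the definitions and restates the Legendrian condition as the vanishing of a function, which is convenient for passing to limits.

\begin{conv}
Throughout, $(M,\xi)$ is a smooth contact 3-manifold without boundary. It need not be compact, and $\xi$ need not be coorientable. We fix a contact field of line elements $l$ transverse to $\xi$. Locally this is a pair of opposite vector fields whose flows preserve $\xi$. Such a field always exists \cite[Section 5]{Pra}; in the coorientable case one takes a Reeb field up to sign. We choose a Riemannian metric with $l\perp\xi$ and, by Nash's theorem~\cite{Nash56}, regard $M$ as a Riemannian submanifold of $\R^k$. The orthogonal projection of $\R^k$ to the line spanned by $l_p$ is denoted by $\nu_p$.
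\end{conv}

Let $\Gamma$ be a disjoint union of finitely many oriented circles of length $1$, at distance $1$ from each other. A {\it link} is a continuous injective map $\Gamma\to M$; we often identify it with its image. An {\it isotopy} is a continuous map $F:\Gamma\times[0;1]\to M$ such that every $F_t=F(\bullet,t)$ is a link.

\begin{defi}\label{def-leg}
A {\it limit direction} of an isotopy $F$ at $(s,t)$ is a limit of the directions of the chords $F(s''_j,t_j)-F(s'_j,t_j)$, where $s_j'\ne s_j''$ and $(s'_j,s''_j,t_j)\to(s,s,t)$. The isotopy is {\it Legendrian} if all limit directions at every $(s,t)$ lie in $\xi_{F(s,t)}$. A link is {\it Legendrian} if its constant isotopy is Legendrian.
\end{defi}

Limit directions are tangent to $M$ and can be computed in any $C^1$-chart. So this is \cite[Definition 3.2]{Pra} without the Lavrentiev hypothesis, as in \cite[Section 7]{Pra}. Smooth families of contact embeddings take Legendrian isotopies to Legendrian isotopies. A change of parametrization preserving the components and their orientations is realized by a Legendrian isotopy with constant image, so we reparametrize links freely. The statements for unoriented links follow from the oriented ones.

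For $s'\ne s''$ we put
$$
\theta_F(s',s'',t)=\frac{|\nu_{F(s',t)}(F(s'',t)-F(s',t))|}{|F(s'',t)-F(s',t)|},\qquad
\tau_F(s,t)=\limsup_{(s',s'',t')\to(s,s,t)}\theta_F(s',s'',t').
$$
The number $\tau_F(s,t)$ is the largest sine of the angle between $\xi$ and a limit direction at $(s,t)$. Hence $F$ is Legendrian if and only if $\tau_F\equiv0$, and $\tau_F(s,t)<1$ if and only if no limit direction at $(s,t)$ is parallel to $l$.

\begin{exam}
Let $\rho,\varphi,z$ be cylindrical coordinates and $\xi=\ker(dz+\rho^2d\varphi)$. If $g'(\rho)\to0$ as $\rho\to0$, the surface $z=g(\rho)$ is of class $C^1$ and is tangent to $\xi$ at its point on the $z$-axis. So the closure of a leaf $d\varphi=-g'(\rho)\rho^{-2}d\rho$ of its characteristic foliation is a Legendrian arc. For $g=\rho^{4/3}$ the arc is rectifiable but not Lavrentiev \cite[Example 3.6]{Pra}. For $g'=1/|\ln\rho|$ its length is infinite but $\sigma$-finite.
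\end{exam}

\begin{defi}
An isotopy $F$ is {\it pseudo-Legendrian at} $(s,t)$ if near this point the derivative $\partial_sF$ exists, is continuous, and does not belong to the line spanned by $l$. An isotopy is {\it pseudo-Legendrian} if this holds at all points, and a link is {\it pseudo-Legendrian} if its constant isotopy is.
\end{defi}

The term is due to Benedetti and Petronio~\cite{BP}. At a pseudo-Legendrian point $\tau_F=|\nu_F(\partial_sF)|/|\partial_sF|<1$.

A {\it formal Legendrian link} is a smooth link $\gamma$ together with a homotopy of nowhere zero vector fields along $\gamma$ from $\gamma'$ to a field tangent to $\xi$. A {\it formal class} is a path component of the space of these objects. A smooth pseudo-Legendrian link defines one by the linear homotopy from $\gamma'$ to its orthogonal projection to $\xi$.

Gromov's $h$-principle for directed embeddings \cite[Section 19.4]{EM} implies the following: for $0<\eps<\pi/2$ this construction is a weak homotopy equivalence from the space of smooth links with $\angle(\gamma',\xi)<\eps$ to the space of formal Legendrian links (see \cite[Section 3.2]{MP} and \cite[Proposition 2.2]{Mur}). A compact family of pseudo-Legendrian links satisfies such an angle bound and can be smoothed by a $C^1$-small perturbation. So we have the following known fact.

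\begin{theo}[Gromov]\label{gromov}
The pseudo-Legendrian isotopy classes of pseudo-Legendrian links are in natural bijection with the formal classes.
\end{theo}

\section{Regular neighborhoods of Legendrian links}\label{sec-tubes}
We now set up a version of the regular neighborhoods of \cite[Section 5]{Pra}, which we call tubes.

A {\it band} is a surface each of whose components is an annulus or a M\"obius band. A {\it core} of a component is an embedded circle generating its fundamental group. We use three standard facts about circles in a surface, see~\cite{Eps}. A topologically embedded circle has arbitrarily small neighborhoods homeomorphic to an annulus or a M\"obius band, with the circle corresponding to the middle line. A null-homotopic embedded circle bounds a disk. Homotopic smooth oriented cores of a band are smoothly isotopic.

\begin{defi}
Let $S$ be an open band with a fixed homotopy class of homotopy equivalences $\Gamma\to S$. Let $\pr:E\to S$ be a real line bundle with structure group $\{\pm1\}$, so that the fiber coordinate $z$ is defined locally up to sign. A {\it tube} is an open set $U\subset M$ identified by a diffeomorphism with $\{|z|<r\}\subset E$ in such a way that $l=\pm\partial/\partial z$.

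The tube {\it carries} a link if the link lies in $U$, and its projection $\Gamma\to S$ is injective and belongs to the fixed class. A tube $U'$ is {\it subordinate} to $U$ if $U'\subset U$ and the induced map $S'\to S$ is injective and respects the fixed classes.
\end{defi}

Subordination is transitive, and a link carried by a subordinate tube is carried by $U$.

Since $l$ is contact and transverse to $\xi$, in a tube we have $\xi=\ker(dz+\pr^*\beta)$, where $\beta$ is a smooth $E$-valued 1-form on $S$ and $d\beta$ vanishes nowhere. The same formula defines a contact structure on the whole of $E$. A local choice of the sign of $z$ turns $d\beta$ into an ordinary 2-form, which orients $S$, and the other choice gives the opposite orientation. Thus $E$-valued forms can be integrated over domains in $S$ and over their boundaries, the Stokes formula holds, and $d\beta$ defines a positive measure, which we call the {\it area}. Over an annulus we fix the sign of $z$ once and for all.

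\begin{defi}
A tube is {\it adapted} to a Legendrian link $L$ if it carries $L$ and there is a $C^1$-section $f$ of $E$ with $|f|<r$ such that the graph of $f$ contains $L$ and the continuous form
$$\omega=df+\beta$$
vanishes at every point of $c=\pr(L)$.
\end{defi}

The last condition says that the graph of $f$ is tangent to $\xi$ at the points of $L$.

\begin{lemm}\label{tube-existence}
Every Legendrian link has an adapted tube, which can be chosen subordinate to any finitely many given tubes carrying the link. Every smooth pseudo-Legendrian link is carried by some tube.
\end{lemm}

\begin{proof}
Let $L$ be Legendrian, and let $\alpha:TM\to TM/\xi$ be the quotient map. Take a chart with a trivialization of $TM/\xi$ and a compact subset $X$ of $L$ inside it. By Definition~\ref{def-leg} and compactness, $\alpha_p(q-p)=o(|q-p|)$ uniformly for $p,q\in X$. This is the hypothesis of Whitney's extension theorem~\cite{Whi34} for the 1-jet $(0,\alpha)$ on $X$. The theorem gives a $C^1$-function that vanishes on $X$ and has differential $\alpha_p$ at each $p\in X$. Gluing these functions by a partition of unity, we get a $C^1$-section of $TM/\xi$ that vanishes on $L$ and has differential $\alpha$ there. Near $L$ its zero set is a $C^1$-surface $\Sigma$ tangent to $\xi$ along $L$.

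The field $l$ is transverse to $\Sigma$ near $L$. So, after we shrink $\Sigma$, for small $r$ the segments of trajectories of $l$ that start on $\Sigma$ and run for time less than $2r$ in both directions are embedded and pairwise disjoint. They fill an open set, which we may assume to lie in the given tubes. The space $S$ of these segments is homeomorphic to $\Sigma$, and smooth local transversals give it a smooth structure. The time along $l$ gives each segment an affine structure. Hence by a partition of unity there is a smooth section over $S$ at time distance less than $r$ from $\Sigma$. We measure $z$ from this section. Then $\Sigma$ is the graph of a $C^1$-section $f$ with $|f|<r$, and $\omega=0$ on $c$.

The maps from $S$ to the bases of the given tubes are local diffeomorphisms that are injective on the compact set $c$. So they are injective near $c$. We replace $S$ by a small band whose cores are the components of $c$, and take the class of the projection of $L$ as the fixed class.

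A smooth pseudo-Legendrian link lies on a smooth surface transverse to $l$, and the same construction applies to this surface.
\end{proof}

\begin{lemm}\label{openness}
Let $F$ be an isotopy with $\tau_F(s,t_0)<1$ for all $s$. A tube that carries $F_{t_0}$ carries $F_t$ for all $t$ close to $t_0$.
\end{lemm}

\begin{proof}
Only the injectivity of the projection needs a proof. Suppose that $t_j\to t_0$ and that $F(s_j',t_j)$ and $F(s_j'',t_j)$ are distinct points of one fiber. We may assume that $s'_j$ and $s''_j$ converge. The projection of $F_{t_0}$ is injective, so the two limits coincide. Then $l$ is a limit direction, a contradiction.
\end{proof}

\section{Smoothing Legendrian links of $\sigma$-finite length}\label{sec-rigid}
Theorem~\ref{rigid} is a consequence of the next two propositions, which we prove in this section.

\begin{prop}\label{uniqueness}
To every Legendrian link of $\sigma$-finite length one can assign a smooth Legendrian isotopy class, so that a smooth link gets its own class and the class is constant along Legendrian isotopies consisting of links of $\sigma$-finite length.
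\end{prop}

We say that a link is {\it built from} $L$ if it is covered by finitely many compact smooth arcs and finitely many images of compact subsets of $L$ under diffeomorphisms defined near these subsets. This relation is transitive. It preserves both finiteness and $\sigma$-finiteness of length.

\begin{prop}\label{existence}
A Legendrian link $L$ of $\sigma$-finite length is joined to a smooth one by a Legendrian isotopy all of whose links are built from $L$.
\end{prop}

\subsection{The Stokes formula}
In this subsection $L$ has $\sigma$-finite length and $S,f,\omega,c$ refer to an adapted tube. Then $c$ has $\sigma$-finite length too. We fix a Riemannian metric on $S$. The first lemma is the classical covering argument for removable sets of $\sigma$-finite length.

\begin{lemm}\label{cutoff}
For any neighborhood $W$ of $c$ and any $\eps>0$ there is a smooth function $\chi:S\to[0;1]$ with compact support in $W$, equal to $1$ near $c$, such that $\int_S|d\chi|\,|\omega|<\eps$.
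\end{lemm}

\begin{proof}
Let $c=\bigcup_{j\ge1}X_j$ with $\Hm^1(X_j)<\infty$, and let $\eta>0$. The set $X_j$ can be covered by countably many arbitrarily small open disks centered on $c$ whose radii have sum at most $\Hm^1(X_j)+1$. Since $\omega$ vanishes on $c$, we can take the disks so small that the doubled disks lie in $W$ and $|\omega|\le 2^{-j}\eta/(\Hm^1(X_j)+1)$ on them.

From the disks obtained for all $j$ choose finitely many, $B_i$, that cover $c$, and denote their radii by $r_i$. Take smooth functions $0\le\chi_i\le1$ equal to $1$ on $B_i$, supported in the doubled disks, with $\int|d\chi_i|\le Cr_i$. The constant $C$ depends only on the metric near $c$. For $\chi=1-\prod_i(1-\chi_i)$ we have $|d\chi|\le\sum_i|d\chi_i|$, so $\int|d\chi|\,|\omega|\le C\eta$.
\end{proof}

\begin{lemm}\label{stokes}
Let $P\subset S$ be a compact smooth subsurface, possibly with corners, and let $V$ be a component of $P\setminus c$. Then
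$$\int_{V\cap\partial P}\omega=\area(V).$$
\end{lemm}

\begin{proof}
Take $\chi$ from Lemma~\ref{cutoff}. The function $1-\chi$ has compact support in $V$, so
$$\int_{V\cap\partial P}(1-\chi)\omega=\int_V(1-\chi)\,d\beta-\int_Vd\chi\wedge\omega .$$
For smooth $f$ this is the usual Stokes formula, and for $f\in C^1$ it follows by approximation. Let $W$ shrink to $c$ and let $\eps\to0$. The last integral tends to zero, and the other two converge by dominated convergence.
\end{proof}

\subsection{Convex tubes}
The following notion corresponds to the core of a regular neighborhood in~\cite{Pra}.

\begin{defi}
A tube is {\it convex} if $S$ is the interior of a compact smooth band $A$, the bundle $E$ and the form $\beta$ extend smoothly to $A$ with $d\beta\ne0$, and $\beta$ is positive on $\partial A$ with the boundary orientation.
\end{defi}

\begin{lemm}\label{convex-existence}
A Legendrian link of $\sigma$-finite length has a convex adapted tube, which can be chosen subordinate to any finitely many given tubes carrying the link.
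\end{lemm}

\begin{proof}
Start with the tube from Lemma~\ref{tube-existence}. Shrinking $S$, we may assume that $|f|\le r-2b$ for some $b>0$. We treat each component separately, so let $S$ be connected. Take $\chi$ from Lemma~\ref{cutoff} with $\eps=b/2$. By Sard's theorem and the coarea formula, $\chi$ has a regular value $u\in(0;1)$ such that the integral of $|\omega|$ over the curve $\{\chi=u\}$ with respect to length is less than $b/2$.

Consider the component of $\{\chi\ge u\}$ that contains $c$. Each of its boundary circles that is null-homotopic in $S$ bounds a disk. This disk cannot contain the core $c$, so it lies outside the component. Adding all these disks, we obtain a compact surface $A$ whose boundary circles are essential in $S$. The map $\pi_1(A)\to\pi_1(S)$ is therefore injective. It is surjective because $c\subset A$. Thus $A$ is a compact band with core $c$.

Each component of $A\setminus c$ contains exactly one boundary circle $B$ of $A$. By Lemma~\ref{stokes},
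$$0<\int_B\omega=\int_B\beta<b/2 .$$
Choose a smooth positive $E$-valued 1-form $\varrho$ on $B$ with the same integral. There is a smooth section $g$ over $B$ with $dg+\beta=\varrho$ along $B$ and with $g=f$ at one point. Since $d(g-f)=\varrho-\omega$ along $B$, we have $|g-f|<b$ on $B$. Extend $g$ from $\partial A$ to a smooth section over $A$ with $|g-f|<b$.

The set $\{|z-g|<b\}$ over the interior of $A$ lies in the initial tube and contains the graph of $f$ over this interior. With the new fiber coordinate $z-g$ it is a subordinate adapted tube. Its form is $\beta+dg$, which is positive on $\partial A$.
\end{proof}

\begin{lemm}\label{compression}
Let $U$ be a convex tube. Two links in $U$ that are joined by a Legendrian isotopy in $E$ are joined by a Legendrian isotopy in $U$. Each link of the new isotopy is a diffeomorphic image of a link of the old one, and the new isotopy is smooth if the old one is.
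\end{lemm}

\begin{proof}
Define a vector field $Y$ on $A$ by $\iota_Yd\beta=\beta$. It points outward along $\partial A$. So the flow $\psi_\lambda$ of $-Y$ is defined for all $\lambda\ge0$, maps $A$ into $S$ for $\lambda>0$, and satisfies $\psi_\lambda^*\beta=e^{-\lambda}\beta$. The flow $\Psi_\lambda$ of $-Y-z\,\partial/\partial z$ on $E$ multiplies both $z$ and $dz+\pr^*\beta$ by $e^{-\lambda}$. Hence it consists of contact embeddings, maps $U$ into itself, and takes any compact set into $U$ for large $\lambda$.

Given an isotopy $\{L_t\}$ in $E$, fix a large $\lambda$. Move $L_0$ to $\Psi_\lambda(L_0)$ by the flow, then follow $\Psi_\lambda(L_t)$, and return from $\Psi_\lambda(L_1)$ to $L_1$ by the flow.
\end{proof}

The next lemma is essentially contained in \cite[Section 6]{Pra}. We include a short proof.

\begin{lemm}\label{smooth-in-tube}
A convex tube carries a smooth Legendrian link, and any two such links are smoothly Legendrian isotopic.
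\end{lemm}

\begin{proof}
We use the flows from the previous proof. It is enough to work in $E$ and with one component of $S$. Legendrian lifts of a smooth core are the solutions of $dz=-\beta$ along it.

Over a M\"obius band the monodromy of this equation is $z\mapsto-z+\mathrm{const}$. So each smooth core has exactly one closed lift, and the lift depends smoothly on the core. Both assertions follow, since homotopic cores are isotopic.

Over an annulus a core has closed lifts if and only if its {\it period} $\int\beta$ is zero, and these lifts differ by vertical translations. The two boundary circles, oriented in the same direction, have periods of opposite signs. So some smooth core in $S$ has period zero, which gives the existence.

Now let $c_t$ be a smooth isotopy between two cores of period zero, and let $p(t)$ be the period of $c_t$. Choose a closed 1-form $\zeta$ on $A$ with $\int_{c_0}\zeta=1$ and define $Z$ by $\iota_Zd\beta=\zeta$. Moving a core along $Z$ for time $u$ adds $u$ to its period. For $\lambda\ge1$ the curves $\psi_\lambda(c_t)$ lie in the compact set $\psi_1(A)\subset S$ and have periods $e^{-\lambda}p(t)$. So for large $\lambda$ we can move $\psi_\lambda(c_t)$ along $Z$ for time $-e^{-\lambda}p(t)$ without leaving $S$. This is an isotopy from $\psi_\lambda(c_0)$ to $\psi_\lambda(c_1)$ through cores of period zero. Together with the flow $\psi$ it joins $c_0$ to $c_1$ through such cores. It lifts to a smooth Legendrian isotopy between any given closed lifts of $c_0$ and $c_1$.
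\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniqueness}]
Take a convex tube carrying $L$, and assign to $L$ the class of the smooth Legendrian links carried by this tube (Lemmas~\ref{convex-existence} and~\ref{smooth-in-tube}). For any two convex tubes carrying $L$ there is a convex tube subordinate to both, so the class does not depend on the choice. A smooth link gets its own class. By Lemma~\ref{openness} the class is locally constant along a Legendrian isotopy consisting of links of $\sigma$-finite length, hence constant.
\end{proof}

\subsection{Constructing the isotopy}
Proposition~\ref{existence} follows from the two lemmas below.

\begin{lemm}\label{opening}
A Legendrian link $L$ of $\sigma$-finite length is Legendrian isotopic, through links built from $L$, to a link each of whose components contains a smooth arc.
\end{lemm}

\begin{proof}
We treat the components one at a time. Take a compact subarc of a component inside a chart where $\xi=\ker(dz-y\,dx)$. The arc is not vertical. So, applying the contactomorphism $(x,y,z)\mapsto(y,-x,z-xy)$ if necessary, we may assume that $x$ is not constant on it.

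By Eilenberg's inequality \cite[2.10.25]{Fed}, a set of finite length meets the plane $x=u$ in a finite set for almost all $u$. Hence almost all level sets of $x$ on our arc are at most countable. Also, a function on an interval has at most countably many local extreme values. So there is a value $u$ of $x$ on the arc that is not a local extreme value, is not taken at the endpoints, and has an at most countable level set. This level set is compact, so it has an isolated point. At this point $x-u$ changes sign along the arc.

Apply an affine contactomorphism that preserves the family of planes $x=\mathrm{const}$ and moves this point to the origin $o$. Then there are compact subarcs $L_-$ and $L_+$ of $L$ with common endpoint $o$ such that $\pm x>0$ on $L_\pm\setminus\{o\}$. Choose a ball $B$ centered at $o$ that meets $L$ only in $L_-\cup L_+$ and does not contain the other endpoints of these arcs. The field $\partial/\partial x$ is contact. Cutting off its Hamiltonian, we obtain a contact flow $\phi_t$ supported in $B$ that for small $t$ is the translation by $(t,0,0)$ near $o$. For small $t\ge0$ put
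$$I_t=[0;t]\times\{0\}\times\{0\},\qquad L_t=(L\setminus L_+)\cup I_t\cup\phi_t(L_+).$$
We have $x>t$ on $\phi_t(L_+\setminus\{o\})$. This is clear near $o$, and on the rest of $L_+$ it holds for small $t$ by compactness. So $L_t$ is a link. If $L_+$ is parametrized by $[0;a]$, we parametrize $I_t$ by $[0;t]$ and rescale the parameter of $\phi_t(L_+)$ affinely to $[t;a]$. This makes $\{L_t\}$ an isotopy.

Away from $I_t$ the isotopy is locally either constant or induced by $\phi_t$, so only the limit directions at the points of $I_t$ need to be checked. Consider the map
$$(x,y,z)\mapsto\bigl(x-\min(\max(x,0),t),\,y,\,z\bigr).$$
It does not increase distances, preserves $z$, collapses $I_t$ to $o$, and takes the part of $L_t$ near $I_t$ into $L$. Thus a sequence of chords shrinking to a point of the segment is mapped to a sequence of possibly degenerate chords of $L$ shrinking to $o$. The new chords have the same increments of $z$ and are not longer. Since $L$ is Legendrian and $\xi_o=\ker dz$, these increments are $o(1)$ times the lengths of the chords. As $\xi=\ker dz$ along the $x$-axis, the isotopy is Legendrian.
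\end{proof}

\begin{lemm}\label{alexander}
Let $L$ be a Legendrian link of $\sigma$-finite length each of whose components contains a smooth arc. Then $L$ is Legendrian isotopic to a smooth link through links built from $L$.
\end{lemm}

\begin{proof}
Take a convex adapted tube. By Lemma~\ref{compression} it is enough to construct an isotopy in $E$ that ends with a smooth link: a further application of $\Psi_\lambda$ brings this link into the tube. So we may assume that $L$ is a knot.

Take a compact smooth band in $S$ with core $c$ in its interior. A short transversal to the smooth arc of $c$ extends to a proper smooth arc of this band that meets $c$ exactly once. Removing a thin neighborhood of this arc, we obtain a smooth rectangle $R$. The intersection $c\cap R$ is a proper arc joining the left and right sides of $R$. It is smooth and transverse to them near its endpoints, and $c$ is smooth outside $R$.

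Let $V$ be the upper component of $R\setminus c$. Choose a smooth proper arc $c_1\subset R$ that coincides with $c\cap R$ near the endpoints and such that the part of $R$ above $c_1$ has the same area as $V$. Choose coordinates $(u,v)\in[-1;1]^2$ on $R$ with $c_1=\{v=0\}$, and choose the sign of $z$ so that $d\beta=\varrho\,du\wedge dv$ with $\varrho>0$. In the coordinates $x=u$, $y=\int_0^v\varrho(u,v')\,dv'$ we have $d\beta=dx\wedge dy$ and
$$R=\{|x|\le1,\ -a_-(x)\le y\le a_+(x)\},\qquad \int_{-1}^1a_+(x)\,dx=\area(V),$$
where $a_\pm>0$. The form $\beta+y\,dx$ is exact on $R$. So, adding to $z$ and to $f$ a smooth function on $R$, we may assume that $\beta=-y\,dx$ and $f(-1,0)=0$.

The path $V\cap\partial R$ goes from $(1,0)$ to $(-1,0)$ over the top side of $R$. By Lemma~\ref{stokes},
$$\area(V)=\int_{V\cap\partial R}(df-y\,dx)=-f(1,0)+\int_{-1}^1a_+(x)\,dx .$$
Hence $f(1,0)=0$. Thus the arc of $L$ over $R$ coincides with the $x$-axis near both endpoints.

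The contact maps $(x,y,z)\mapsto(x,\eps y,\eps z)$, $0<\eps\le1$, fix the $x$-axis and map $\pr^{-1}(R)$ into itself. Deforming the arc by them, we may assume that it lies over a rectangle $\{|x|\le1,\ |y|\le a\}\subset R$. Extend the arc by two rays of the $x$-axis. Parametrize the result by $\gamma:\R\to\R^3$ so that $\gamma(s)=(s,0,0)$ for $|s|\ge1-\eta$, for some $\eta>0$.

There is a constant $C$ such that
\begin{equation}\label{slope}
|\Delta z|\le C\,|(\Delta x,\Delta y)|
\end{equation}
for every chord of $\gamma$. Indeed, $z=0$ outside a compact part of $\gamma$. So otherwise $\gamma$ would have either a vertical chord or a vertical limit direction. The first is impossible because the projection is injective, and the second because $\gamma$ is Legendrian.

For $0<\lambda\le1$ let $\delta_\lambda(x,y,z)=(\lambda x,\lambda y,\lambda^2z)$; this is a contactomorphism. Put
$$\gamma_\lambda(s)=\delta_\lambda(\gamma(s/\lambda)),\qquad\gamma_0(s)=(s,0,0).$$
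We have $\gamma_\lambda(s)=(s,0,0)$ for $|s|\ge1-\eta$, and $|\gamma_\lambda-\gamma_0|=O(\lambda)$ uniformly. The arcs $\gamma_\lambda([-1;1])$ lie over $R$. So together with the fixed part of $L$ they form an isotopy, which ends at $\lambda=0$ with a smooth knot. It is Legendrian for $\lambda>0$. By~(\ref{slope}) all chords of $\gamma_\lambda$ satisfy $|\Delta z|\le C\lambda|(\Delta x,\Delta y)|$. Hence all limit directions at $\lambda=0$ lie in $\ker dz$, which is the contact plane along the $x$-axis.
\end{proof}

\begin{rema}
If $L$ is Lavrentiev, so are all the links in these isotopies. Near the inserted segment this is seen from the collapsing map of Lemma~\ref{opening}. Elsewhere the links are locally smooth or diffeomorphic to the previous ones. So we also recover \cite[Theorem 1.1]{Pra}.
\end{rema}

\section{Corrugating pseudo-Legendrian isotopies}\label{sec-corr}
Here we turn the pseudo-Legendrian part of an isotopy into a Legendrian one, leaving the rest fixed. The gauges $h$ and $\mu$ satisfy~(\ref{gauges}).

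\begin{prop}\label{fractal}
Let an isotopy $F$ be pseudo-Legendrian at all points of an open set $O\subset\Gamma\times[0;1]$. Then there is an isotopy $G$ such that
\begin{enumerate}
\item $G=F$ and $\tau_G\le\tau_F$ outside $O$;
\item $\tau_G=0$ on $O$;
\item $\Hm^h\bigl(G(O\cap(\Gamma\times\{t\}))\bigr)=0$ for every $t$;
\item $D=G-F$ satisfies $|D(s,t)-D(s',t)|\le\mu(\dist(s,s'))$ for all $s,s',t$.
\end{enumerate}
\end{prop}

A {\it box} is the product of a compact arc in $\Gamma$ and a compact interval in $[0;1]$. The point of the next lemma is that the tangents can be made almost Legendrian while no chord becomes noticeably steeper.

\begin{lemm}\label{step}
Let $F$ and $O$ be as above, $Q\subset O$ be a box and $\delta>0$. Then there is an isotopy $\widetilde F$ that is pseudo-Legendrian on $O$, coincides with $F$ outside a compact subset of $O$, and has the following properties:
\begin{enumerate}
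\item[(a)] $D=\widetilde F-F$ satisfies $|D|\le\delta$ and $|D(s,t)-D(s',t)|\le\delta\mu(\dist(s,s'))$;
\item[(b)] $\theta_{\widetilde F}(s,s',t)\le\theta_F(s,s',t)+\delta$ for all $s\ne s'$ and all $t$;
\item[(c)] $\tau_{\widetilde F}\le\delta$ on $Q$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose a box $Q'\subset O$ that is a neighborhood of $Q$ in $\Gamma\times[0;1]$. On $Q'$ we regard $s$ as a real coordinate. Let $0\le\chi\le1$ be a smooth function equal to $1$ on $Q$ and supported in the interior of $Q'$ relative to $\Gamma\times[0;1]$. On $Q'$ write $\partial_sF=v+n$, where $v\in\xi$ and $n$ is parallel to $l$. Then $m=\min|v|>0$ and $\tau_F=|n|/|v+n|$. Since $Q'$ is simply connected, there is a continuous unit field $w\in\xi$ on it orthogonal to $v$. Fix $\eta>0$ with
$$\eta\le1/10,\qquad13\eta\le\delta,\qquad\max\nolimits_{Q'}\tau_F+12\eta<1 .$$

Choose a smooth $2\pi$-periodic function $\phi$ with mean value $1$ that satisfies $0\le\phi\le1+\eta$ and vanishes near the zeros of the cosine. Let $\Phi$ be a periodic primitive of $\phi-1$. Choose $K$ so large that
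\begin{equation}\label{amplitude}
\phi(u)\max\nolimits_{Q'}|n|\le\eta K|\cos u|\quad\text{for all }u .
\end{equation}
Choose smooth maps $w^*,n^*:Q'\to\R^k$ with $K|w^*-w|+|n^*-n|\le\eta m$. Let $\Pi$ be the nearest point projection to $M$. For large $N$ we put $\widetilde F=F$ outside $Q'$ and
$$\widetilde F=\Pi\Bigl(F+\frac{\chi}{N}\bigl(K\sin(Ns)\,w^*+\Phi(Ns)\,n^*\bigr)\Bigr)\quad\text{on }Q'.$$
Then $D=O(1/N)$. The differential of $\Pi$ at a point of $M$ is the orthogonal projection to the tangent space. Therefore for large $N$
\begin{equation}\label{derivative}
\partial_s\widetilde F=v+aw+bn+e,\qquad a=\chi K\cos(Ns),\quad b=1-\chi+\chi\phi(Ns),
\end{equation}
where $|e|\le2\eta m$. Note that $|a|\le K$ and $0\le b\le1+\eta$.

In particular, $\partial_sD$ is bounded independently of $N$. So
$$|D(s,t)-D(s',t)|\le C\min(\dist(s,s'),1/N)$$
with $C$ independent of $N$. Since $\mu(r)/r\to\infty$ as $r\to0$, property (a) holds for large $N$.

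For the other properties we use one estimate. Fix $(s,t)\in Q'$. Let $X=v+aw+bn$, where the vectors are taken at $(s,t)$, the number $a$ is arbitrary and $0\le b\le1+\eta$. Let $|e|\le3\eta m$. The vectors $v,w,n$ are pairwise orthogonal, so $|X|\ge m$ and $|X+e|\ge(1-3\eta)|X|>0$. For large $N$ we have $\|\nu_{\widetilde F}-\nu_F\|\le\eta$. Hence
\begin{equation}\label{estimate}
\frac{|\nu_{\widetilde F(s,t)}(X+e)|}{|X+e|}\le\frac{b|n|+3\eta m}{(1-3\eta)|X|}+\eta\le\frac{b|n|}{|X|}+11\eta\le\tau_F(s,t)+12\eta .
\end{equation}
The last inequality holds because
$$\frac{b|n|}{|X|}\le\frac{b|n|}{\sqrt{|v|^2+b^2|n|^2}}\le\frac{(1+\eta)|n|}{|v+n|}.$$

Applying~(\ref{estimate}) to~(\ref{derivative}), we see that $\widetilde F$ is pseudo-Legendrian on $Q'$, hence on $O$. On $Q$ we have $\chi=1$, so $b|n|\le\eta|a|\le\eta|X|$ by~(\ref{amplitude}). The middle inequality in~(\ref{estimate}) then gives (c).

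It remains to prove (b) and the injectivity of $\widetilde F_t$. By uniform continuity there is $\rho>0$, independent of $N$, with the following property. If $0<\dist(s,s')\le\rho$ and at least one of the points $(s,t)$, $(s',t)$ lies in the support of $\chi$, then the segment between them lies in $Q'$, the inequality $\theta_F(s,s',t)\ge\tau_F(s,t)-\eta$ holds, and along the segment
$$|v-v(s,t)|+K|w-w(s,t)|+2|n-n(s,t)|\le\eta m .$$
For such a pair we average~(\ref{derivative}) over the segment. The vector $(\widetilde F(s',t)-\widetilde F(s,t))/(s'-s)$ then has the form $X+e$ considered above. So it is nonzero, and by~(\ref{estimate})
$$\theta_{\widetilde F}(s,s',t)\le\tau_F(s,t)+12\eta\le\theta_F(s,s',t)+13\eta .$$
For the other pairs with $\dist(s,s')\le\rho$ the chord does not change. For the pairs with $\dist(s,s')\ge\rho$ the chords of $F$ have length bounded away from zero, so both assertions follow for large $N$ from $D=O(1/N)$.
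\end{proof}

\begin{proof}[Proof of Proposition~\ref{fractal}]
Choose a sequence of boxes $Q_1,Q_2,\ldots\subset O$ that covers $O$ and in which every term is repeated infinitely often. Put $F^0=F$, and obtain $F^j$ from $F^{j-1}$ by Lemma~\ref{step} with the box $Q_j$ and a number $\delta_j$. Once $F^j$ is constructed, we choose $\eps_j\in(0;2^{-j}]$ as described below and require that $\delta_i\le2^{j-i}\eps_j$ for all $i>j$. Thus $\sum_{i>j}\delta_i\le\eps_j$.

We take $\eps_0$ so small that the points of $M$ within distance $\eps_0$ of the image of $F$ form a compact set. For $j\ge1$ let $C_j\ge1$ bound $|\partial_sF^j|$ on $Q_j$. By~(\ref{gauges}) there is $r_j\in(0;2^{-j}]$ with $C_jh(r_j)/r_j\le2^{-j}$. We require that
$$3\eps_j\le r_j,\qquad 3\eps_j\le|F^j(s,t)-F^j(s',t)|\quad\text{whenever }\dist(s,s')\ge1/j .$$

The maps $F^j$ converge uniformly to a map $G$ into $M$, and $|G-F^j|\le\eps_j$. By the last requirement every $G_t$ is injective. Summing (a) over all steps, we get (4). By (b) we have $\theta_G\le\theta_{F^j}+\eps_j$, and hence
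$$\tau_G\le\tau_{F^j}+\eps_j\quad\text{for every }j.$$
Near a point outside $O$ each $F^j$ coincides with $F$, which gives (1). A point of $O$ lies in $Q_j$ for infinitely many $j$. For these $j$ we have $\tau_G\le\delta_j+\eps_j$ at this point by (c), which gives (2).

Finally, the slice of $Q_j$ at time $t$ can be divided into at most $4C_j/r_j$ arcs whose images under $F^j$ have diameter at most $r_j/3$. Their images under $G$ have diameter at most $r_j$, and $(4C_j/r_j)h(r_j)\le2^{2-j}$. Each box is repeated infinitely often, so the image of its slice has zero $\Hm^h$-measure. This gives (3).
\end{proof}

\section{Classification of continuous Legendrian links}\label{sec-class}
In this section we define the formal class of a continuous Legendrian link and prove Theorem~\ref{flexible} and the corollaries.

Every tube carries a pseudo-Legendrian link, namely a union of smooth cores in the zero section. Any two pseudo-Legendrian links carried by one tube are pseudo-Legendrian isotopic. Indeed, their projections are $C^1$-embedded, so we can contract $z$ linearly to zero, smooth the resulting cores, and join them by a smooth isotopy in $S$. By Theorem~\ref{gromov} a tube therefore determines a formal class. A subordinate tube determines the same class.

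\begin{defi}
The {\it formal class} $[L]$ of a Legendrian link $L$ is the class determined by a tube carrying $L$.
\end{defi}

By Lemma~\ref{tube-existence} such tubes exist and all of them give the same class. By Lemma~\ref{openness} the class is invariant under Legendrian isotopies. For a smooth link it is the usual one.

To apply Proposition~\ref{fractal} we need to join an arbitrary Legendrian link to a pseudo-Legendrian one. We push its projection into attached disks, as with the bypasses of \cite[Section 2.2]{Pra}, but use conformal maps in place of bi-Lipschitz ones.

\begin{lemm}\label{push}
For a suitably parametrized Legendrian link $L$ there is an isotopy $F$ with $F_0=L$ such that
\begin{enumerate}
\item $F$ is pseudo-Legendrian at all points $(s,1)$, and $F_1$ represents $[L]$;
\item if $F$ is not pseudo-Legendrian at $(s,t)$, then $F(s,t)\in L$;
\item if $F(s,t)\in L$, then $\tau_F(s,t)=0$.
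\end{enumerate}
\end{lemm}

\begin{proof}
Take an adapted tube. We will construct an isotopy of $c$ in $S$ and lift it to the graph of $f$. All limit directions of the lift are tangent to this $C^1$-surface, so (3) is automatic. Call a point $(s,t)$ {\it good} if near it the $s$-derivative of the isotopy in $S$ exists, is continuous and is nonzero. The lift is pseudo-Legendrian at good points. So it suffices to ensure that all points $(s,1)$ are good and that the other points are either good or mapped to $c$. We may assume that $c$ is connected.

Fix a conformal structure on $S$. Let $J$ be a compact subarc of an embedded circle in $S$. In a standard neighborhood of the circle there is a closed topological disk $\Delta$ that meets the circle exactly in $J\subset\partial\Delta$ and lies in an open disk of $S$. By uniformization this open disk is conformally a plane domain. By the theorems of Riemann and Carath\'eodory \cite[Chapter 2]{Pom} there is a homeomorphism $\varphi$ from $\{\mathrm{Im}\ge0\}\cup\{\infty\}$ onto $\Delta$ that is conformal in the interior and maps $[0;1]$ onto $J$. For a smooth function $\chi\ge0$ on $[0;1]$ vanishing at the endpoints, the formula
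$$\varphi(u)\mapsto\varphi(u+it\chi(u)),\qquad u,t\in[0;1],$$
extended by the identity outside $J$, defines an isotopy of the circle. We call it a {\it push}.

First push $c$ along any subarc with $\chi(u)=u(1-u)$. We obtain a circle $c'$ such that $I=c'\setminus c$ is an open real-analytic arc with coordinate $u$. Choose a compact subarc $J'\subset c'$ whose interior contains $c'\setminus I$, and let $\varphi'$ be a map as above for $J'$. Let $[a;b]\subset(0;1)$ be the preimage of $c'\setminus I$ under $\varphi'$. The second push is defined by $\varphi'$ and a smooth function $\chi'$ that is supported in $(0;1)$ and positive on $[a;b]$.

The map $\varphi'$ takes $(0;a)$ and $(b;1)$ to analytic boundary arcs of a Jordan domain. By the reflection principle it extends conformally across these intervals. In particular, the coordinate $u$ on $I$ and the coordinate $(\varphi')^{-1}$ on the interior of $J'$ are smoothly compatible. They define a smooth structure on $c'$. Parametrize $c'$ by a diffeomorphism from the circle to this structure, transfer the parametrization to $c$ by the first push, and concatenate the two pushes.

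A parameter $s$ corresponding to $I$ gives good points at all positive times. During the first push this is clear. During the second push and at the junction it follows from the conformal extension of $\varphi'$. Any other parameter is mapped to $c$ up to and including the junction. After the junction it gives good points, because $\chi'>0$ on $[a;b]$. The final lifted link is carried by the tube, so it represents $[L]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flexible}]
(1) By Theorem~\ref{gromov} the given class contains a smooth pseudo-Legendrian link. By Lemma~\ref{tube-existence} this link is carried by a tube $U$. Apply Proposition~\ref{fractal} to its constant isotopy with $O=\Gamma\times(0;1]$. For $t>0$ the link $G_t$ is Legendrian, is $\mu$-continuous and has zero $\Hm^h$-measure. At $t=0$ we have $\tau_G<1$. So by Lemma~\ref{openness} the tube $U$ carries $G_t$ for small $t>0$, and then $[G_t]$ is the given class.

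(2) Apply Lemma~\ref{push} to $L_0$ and to $L_1$. By Theorem~\ref{gromov} the two resulting pseudo-Legendrian links are joined by a pseudo-Legendrian isotopy. Concatenating the three isotopies, with the one for $L_1$ reversed, we obtain an isotopy $F$ from $L_0$ to $L_1$. It is pseudo-Legendrian at both junctions. Let $O$ be the open set of points with $0<t<1$ at which $F$ is pseudo-Legendrian. By Lemma~\ref{push}, outside $O$ we have $\tau_F=0$ and $F(s,t)\in L_0\cup L_1$. The isotopy $G$ from Proposition~\ref{fractal} therefore joins $L_0$ to $L_1$, satisfies $\tau_G\equiv0$, and has the required bound on the measure.

If $L_0$ and $L_1$ are smooth, we take for $F$ a pseudo-Legendrian isotopy between them and put $O=\Gamma\times(0;1)$. Again $\tau_F=0$ outside $O$. The links $F_t$ are uniformly Lipschitz, so the links $G_t$ are uniformly $\mu$-continuous by Proposition~\ref{fractal}(4).
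\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
The case $\kappa=0$ follows from Theorem~\ref{flexible}. If $\kappa=\infty$, a set of $\sigma$-finite $\Hm^h$-measure has zero length and cannot be a link.

Let $0<\kappa<\infty$. Since $\kappa>0$, the links in question have $\sigma$-finite length, so Propositions~\ref{uniqueness} and~\ref{existence} apply. Since $\kappa<\infty$, compact smooth arcs have finite $\Hm^h$-measure. A Lipschitz map into $\R^k$ increases $\Hm^h$ by at most a constant factor, because a set of diameter $Cr$ is covered by a bounded number of sets of diameter $r$. Hence all links built from a link of our class belong to this class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{R3}]
Take $l=\pm\partial/\partial z$. For a generic smooth pseudo-Legendrian knot, $\mathrm{tb}$ is the writhe and $\mathrm{rot}$ is the rotation number of its projection to the $xy$-plane. By Trace's theorem~\cite{Tra} (see also \cite[Section 2]{CC}), two such knots are pseudo-Legendrian isotopic if and only if they have the same knot type, writhe and rotation number. The sum of the two numbers is odd for every knot diagram, and adding a curl changes the pair by any prescribed vector $(\pm1,\pm1)$. So the first two assertions follow from Theorem~\ref{flexible}.

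Now take $\mu(r)=r\ln(e/r)$ for $0<r\le1$ and $\mu(r)=1$ for $r>1$, and take any $h$ as in~(\ref{gauges}). A $\mu$-continuous knot is H\"older continuous with every exponent less than $1$, and hence has Hausdorff dimension $1$. By Theorem~\ref{flexible}(1) there is such a Legendrian unknot with $\mathrm{tb}=0$. It is not Legendrian isotopic to a smooth one, since smooth Legendrian unknots have $\mathrm{tb}\le-1$ by Bennequin's inequality~\cite{Ben}. Chekanov~\cite{Che} found two smooth Legendrian knots with the same knot type, $\mathrm{tb}$ and $\mathrm{rot}$ that are not smoothly Legendrian isotopic. By Theorem~\ref{flexible}(2) they are joined by a Legendrian isotopy of $\mu$-continuous knots.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AI} T.~Asano, Y.~Ike, Liouville regular Jordan curves, arXiv:2609.11598.
\bibitem{BP} R.~Benedetti, C.~Petronio, Combed 3-manifolds with concave boundary, framed links, and pseudo-Legendrian links, arXiv:math/0001162.
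\bibitem{Ben} D.~Bennequin, Entrelacements et \'equations de Pfaff, Ast\'erisque 107--108 (1983), 87--161.
\bibitem{CC} P.~Cahn, V.~Chernov, Loose Legendrian and pseudo-Legendrian knots in 3-manifolds, arXiv:1405.5725.
\bibitem{Che} Yu.~Chekanov, Differential algebra of Legendrian links, Invent. Math. 150 (2002), 441--483.
\bibitem{DS} G.~Dimitroglou Rizell, M.~G.~Sullivan, $C^0$-limits of Legendrians and positive loops, arXiv:2212.09190.
\bibitem{EM} Y.~Eliashberg, N.~Mishachev, Introduction to the $h$-principle, Grad. Stud. Math. 48, AMS, 2002.
\bibitem{Eps} D.~B.~A.~Epstein, Curves on 2-manifolds and isotopies, Acta Math. 115 (1966), 83--107.
\bibitem{Fed} H.~Federer, Geometric measure theory, Springer, 1969.
\bibitem{Gro} M.~Gromov, Partial differential relations, Springer, 1986.
\bibitem{MP} J.~Mart\'inez-Aguinaga, \'A.~del Pino, Classification of tangent and transverse knots in bracket-generating distributions, arXiv:2210.00582.
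\bibitem{Mur} E.~Murphy, Loose Legendrian embeddings in high dimensional contact manifolds, arXiv:1201.2245.
\bibitem{Nash54} J.~Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954), 383--396.
\bibitem{Nash56} J.~Nash, The imbedding problem for Riemannian manifolds, Ann. of Math. 63 (1956), 20--63.
\bibitem{Nor} A.~Norton, Functions not constant on fractal quasi-arcs of critical points, Proc. Amer. Math. Soc. 106 (1989), 397--405.
\bibitem{PN} \'A.~del Pino G\'omez, L.~Nakamura, The size of an overtwisted disk, arXiv:2610.35755.
\bibitem{Pom} Ch.~Pommerenke, Boundary behaviour of conformal maps, Springer, 1992.
\bibitem{Pra} M.~Prasolov, Legendrian Lavrentiev links, Mosc. Math. J. 25 (2025), no.~1, 91--149. We follow the numbering of arXiv:2404.13473.
\bibitem{Pra2} M.~Prasolov, Schoenflies problem for area-preserving biLipschitz mappings, arXiv:2508.00184.
\bibitem{Tra} B.~Trace, On the Reidemeister moves of a classical knot, Proc. Amer. Math. Soc. 89 (1983), 722--724.
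\bibitem{Whi34} H.~Whitney, Analytic extensions of differentiable functions defined in closed sets, Trans. Amer. Math. Soc. 36 (1934), 63--89.
\bibitem{Whi35} H.~Whitney, A function not constant on a connected set of critical points, Duke Math. J. 1 (1935), 514--517.
\end{thebibliography}

\end{document}
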